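\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Int}{Int}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\sloppy

\title[Sparse Schauder bases of exponentials]{Sparse Schauder bases of exponentials \\ on compact sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Landau's lower density bound does not extend from Riesz bases to Schauder bases. Every subset of the unit cube contains a compact set $S$ of almost the same measure such that the unweighted space $L^2(S)$ has a Schauder basis of exponentials with arbitrarily sparse integer frequencies. The same is true for every nonatomic measure on the torus.
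\end{abstract}

\maketitle

\section{Introduction and main results}

A sequence $\{x_n\}_{n\ge1}$ in a Hilbert space is called a {\it Schauder basis} if each vector has exactly one norm convergent expansion $\sum_n c_nx_n$. Equivalently, the vectors $x_n$ are nonzero, their span is dense, and
$$
\Big\|\sum_{n\le N}c_nx_n\Big\|\le K\Big\|\sum_{n\le N'}c_nx_n\Big\|,\qquad N\le N',
$$
for some $K$ and all scalars $c_n$. The least such $K$ is the {\it basis constant}. Unlike for Riesz bases, the order of the vectors matters here, and the coefficients need not be square summable.

We are interested in bases of exponentials $e_\lambda(t)=e(\lambda\cdot t)$, where $e(s)=e^{2\pi is}$ and $\lambda,t\in\R^d$. The lower and upper {\it Beurling densities} of a set $\Lambda\subset\R^d$ are
$$
D^-(\Lambda)=\liminf_{R\to\infty}\,\inf_I\frac{\#(\Lambda\cap I)}{R^d},\qquad
D^+(\Lambda)=\limsup_{R\to\infty}\,\sup_I\frac{\#(\Lambda\cap I)}{R^d},
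$$
where $I$ runs over the translates of the cube $[0,R]^d$. We write $|S|$ for the Lebesgue measure of $S$ and put $\T=\R/\Z$.

\subsection{Lebesgue measure}
Let $S\subset\R^d$ be a bounded set of positive measure. By a classical theorem of H.\,J.~Landau \cite{l67} (see also \cite{no12}), if $\{e_\lambda\}_{\lambda\in\Lambda}$ is a Riesz basis in $L^2(S)$, then $D^-(\Lambda)=D^+(\Lambda)=|S|$. One half of this theorem is known for Schauder bases. Namely, $D^+(\Lambda)\le|S|$ for every uniformly minimal system of exponentials \cite{ou,no12}. The other half leads to the following problem.
\medskip
\\
{\bf Question.} {\it Suppose that the system $\{e_\lambda\}_{\lambda\in\Lambda}$, in some order, is a Schauder basis in $L^2(S)$. Does it follow that $D^-(\Lambda)\ge|S|$?}
\medskip

The density problem for Schauder bases was taken up by B.~Deng and C.~Heil \cite{dh} for Gabor systems, and by C.~Heil and G.~Kutyniok \cite{hk} for windowed exponentials. It does not reduce to Landau's theorem, since A.\,V.~Semenov \cite{sem} has found a Schauder basis of exponentials on an interval which is not a Riesz basis.

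Completeness alone does not imply the lower bound \cite{l64}. S.~Nitzan and A.~Olevskii \cite{no07} considered complete systems with estimates of the coefficients. They showed that the bound persists on finite unions of intervals, while on suitable sets such systems can be very sparse. The bound also holds for the uniformly complete systems of \cite{nit}.

Much more is known when a weight is allowed. N.~Lev and A.~Tselishchev \cite{lt} constructed Schauder frames of exponentials with separated frequencies in a weighted space on the line. The result closest to ours is due to D.~Freeman, L.~Liehr and M.\,A.~Taylor \cite{flt}. In their solution of the Olson--Zalik problem on bases of translates, they obtain a Schauder basis of exponentials of density zero in $L^2(\R,w)$. Their weight $w$ is positive almost everywhere on $\R$ and is built together with the frequencies. In the Question, however, the weight must be the indicator of a bounded set, and to our knowledge this case has remained open.

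We answer the Question in the negative. In fact, no restriction on sparseness survives.

\begin{theorem}\label{leb}
There is an absolute constant $K$ with the following property. Let $\Omega\subset[0,1]^d$ be measurable, let $0<\eps<|\Omega|$, and let $\{R_n\}$ be any sequence of positive numbers. Then there exist a compact set $S\subset\Omega$ with $|\Omega\setminus S|<\eps$ and frequencies $\lambda_n\in\Z^d$ with
\begin{equation}\label{gaps}
|\lambda_n-\lambda_m|\ge R_n,\qquad m<n,
\end{equation}
such that $\{e_{\lambda_n}\}_{n\ge1}$ is a Schauder basis in $L^2(S)$ with basis constant at most $K$.
\end{theorem}

If $R_n\to\infty$, then $\Lambda=\{\lambda_n\}$ satisfies $D^+(\Lambda)=0$, although $S$ may fill almost all of the cube. A dilation gives the same result for any bounded $\Omega$.

The theorem can be restated in terms of sampling. The Paley--Wiener space $PW_S$ consists of the functions $F(\xi)=\int_Sf\,\overline{e_\xi}$ with $f\in L^2(S)$. The system biorthogonal to a Schauder basis of a Hilbert space is again a Schauder basis, and $\sup|F|\le|S|^{1/2}\|f\|$. This gives the following.

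\begin{corollary}
For $S$ and $\{\lambda_n\}$ as in Theorem \ref{leb}, there is a bounded sequence $\psi_n\in PW_S$ with $\psi_n(\lambda_m)=\delta_{nm}$ such that
$$
F=\sum_{n\ge1}F(\lambda_n)\psi_n,\qquad F\in PW_S,
$$
with convergence in $L^2(\R^d)$ and uniformly on $\R^d$.
\end{corollary}

Such examples require sets with empty interior. This follows from the next statement, which is a variant of the positive result of \cite{no07}. We include its short proof.

\begin{proposition}\label{int}
If $S\subset\R^d$ is bounded, $|S|>0$, and $\{e_\lambda\}_{\lambda\in\Lambda}$ is a Schauder basis in $L^2(S)$ in some order, then $D^-(\Lambda)\ge|\Int S|$.
\end{proposition}

\subsection{Nonatomic measures}
The construction uses very little about Lebesgue measure, and we carry it out in the following generality.

\begin{theorem}\label{meas}
There is an absolute constant $K$ with the following property. Let $\nu$ be a finite nonatomic Borel measure on $\T^d$, let $0<\eps<\nu(\T^d)$, and let $R_n>0$. Then there exist a compact set $S$ with $\nu(\T^d\setminus S)<\eps$ and frequencies $\lambda_n\in\Z^d$ satisfying \eqref{gaps} such that $\{e_{\lambda_n}\}_{n\ge1}$ is a Schauder basis in $L^2(S,\nu)$ with basis constant at most $K$.
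\end{theorem}

To deduce Theorem \ref{leb}, choose a compact set $\Omega'\subset\Omega\cap(0,1)^d$ of almost the same measure as $\Omega$. Then apply Theorem \ref{meas} to Lebesgue measure on $\Omega'$ and intersect $S$ with $\Omega'$.

Several ingredients of the proof are known. We add finite blocks which are almost orthogonal to the span already constructed, as in \cite{fpt}. Each block reduces an approximation error by a fixed factor while its intermediate sums stay bounded; compare \cite{bb}. High frequencies approximate a given function by Menshov's device, that is, by means of a polynomial of mean zero which is close to $1$ outside a short arc (see \cite{ko}). We also use Babenko's conditional basis \cite{bab}.

The difficulty is that once the exceptional set of Menshov's device is deleted, the approximating polynomial is much smaller than its partial sums, and we are not allowed to add mass elsewhere to compensate. We get around this by choosing the frequencies so that every function of the block repeats itself. The parts affected by the deletion then have copies on one common small set. On that set we imitate Babenko's weight, which controls all partial sums but hardly sees the approximating polynomial.
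\bigskip

\section{A model with independent variables}\label{model}

In this section the high frequencies are replaced by independent variables $z\in\T^D$, and weights with values in $[0,1]$ are allowed. Haar measures on tori are normalized.

\begin{proposition}\label{block}
There is an absolute constant $K_0\ge1$ with the following property. Let $\nu$ be a Borel probability measure on $\T^d$, let $r$ be a trigonometric polynomial which is nonzero in $L^2(\nu)$, and let $0<\eps<1$. Then there exist $D\ge 1$, a Borel function $w:\T^d\times\T^D\to[0,1]$, and characters
$$
h_i(t,z)=e(\mu_i'\cdot t+u_i\cdot z),\qquad 1\le i\le q,
$$
with distinct nonzero $u_i\in\Z^D$, such that their span $Y$ and the form $Q(f)=\iint|f|^2w\,d\nu\,dz$ satisfy the following conditions.
\begin{itemize}
\item[(a)] $\iint(1-w)\,d\nu\,dz<\eps$, and $w$ is continuous $(\nu\times dz)$-almost everywhere.
\item[(b)] $Q$ is positive definite on $Y$, and $Q(\sum_{i\le n}c_ih_i)\le K_0^2\,Q(\sum_{i\le q}c_ih_i)$ for all $n\le q$ and all scalars $c_i$.
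\item[(c)] If $f\in Y$ and $v\in L^2(\nu)$ is orthogonal to $r$, then
$$
\Big|\iint f(t,z)\overline{v(t)}\,w(t,z)\,d\nu\,dz\Big|\le\eps\,Q(f)^{1/2}\|v\|_{L^2(\nu)}.
$$
\item[(d)] $Q(r-f)<\frac23\|r\|^2_{L^2(\nu)}$ for some $f\in Y$.
\end{itemize}
\end{proposition}

Put $W(x)=(2\dist(x,\Z))^{1/2}$. Then $0\le W\le1$ and $\int_\T W^{-1}=2$.

\begin{lemma}\label{bab}
There is an absolute constant $K_1\ge1$ such that, for every integer $m\ne0$, every trigonometric polynomial $g$ on $\T$ and every interval $I\subset\Z$,
$$
\int_\T\Big|\sum_{n\in I}\widehat g(n)e(nx)\Big|^2W(mx)\,dx\le K_1^2\int_\T|g(x)|^2W(mx)\,dx.
$$
Moreover, $|\widehat g(n)|^2\le2\int_\T|g(x)|^2W(mx)\,dx$ for every $n$.
\end{lemma}

\begin{proof}
The weight $W$ satisfies the condition $A_2$, so the Riesz projection is bounded in $L^2(\T,W)$ \cite{bab,hmw}. This gives the first estimate for $m=1$. Since $W$ is even, it remains to consider $m>1$. Write $g(x)=\sum_{s=0}^{m-1}e(sx)g_s(mx)$. The summands are orthogonal with respect to $W(mx)\,dx$, and restricting the spectrum of $g$ to an interval does the same to each $g_s$. So the case $m=1$ applies to each summand. The second estimate is the Cauchy--Schwarz inequality.
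\end{proof}

\noindent{\bf Proof of Proposition \ref{block}.}
\smallskip

{\it Step 1. Parameters.}
Multiplying $r$ by a positive constant, we may assume that its coefficients have modulus at most $2$. Each of them is then a sum of two unimodular numbers. Hence
$$
r(t)=\sum_{j=1}^Je(\alpha_j(t)),\qquad\alpha_j(t)=\mu_j\cdot t+\beta_j,
$$
where $J\ge2$, $\mu_j\in\Z^d$ and $\beta_j\in\T$. Write $\alpha=(\alpha_1,\dots,\alpha_J)$ and $\eta=\|r\|_{L^2(\nu)}/20$. Choose $\kappa\in(0,1]$ with $J\kappa^2\le\eps^2\eta^2$, and put
$$
Z=\Big\{\theta\in\T^J:\Big|\sum_je(\theta_j)\Big|\le\kappa\Big\},\qquad\gamma=|Z|>0,\qquad\delta=\frac{\eps^2\gamma}{2J}.
$$

For $\xi\in\C^J$ let $H(\xi)=\int_Z|\sum_j\xi_je(\theta_j)|^2d\theta$, and let $\Pi$ be the orthogonal projection of $\C^J$ onto the vectors with zero sum. We have
\begin{equation}\label{H}
H(1,\dots,1)\le\kappa^2\gamma,\qquad H(\xi)\ge\gamma|\Pi\xi|^2.
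\end{equation}
The first inequality follows from the definition of $Z$. To prove the second, note that $Z$ is invariant under permutations of the coordinates. So the matrix of $H$ has diagonal entries $\gamma$, and all its other entries are equal. Its eigenvalue on $(1,\dots,1)$ is at most $\kappa^2\gamma/J\le\gamma$. Its trace is $J\gamma$, so its only eigenvalue on the range of $\Pi$ is at least $\gamma$.

Let $F\subset\T$ be an arc of length $\delta$. Let $p$ be the partial Fourier sum of order $M\ge1$ of the function $1-\delta^{-1}\one_F$, where $M$ is large. Then the spectrum of $p$ lies in $\M=\{\pm1,\dots,\pm M\}$, and
\begin{equation}\label{p}
\int_\T|p|^2\le\frac1\delta,\qquad J^2\int_{\T\setminus F}|1-p|^2\le\eta^2.
\end{equation}

Fix a power of two which is at least $4M$, and let $\sigma_m$, $m\in\M$, be distinct positive integer powers of it. Then
\begin{equation}\label{uniq}
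\text{the sums }\sum_{m\in\M}n_m\sigma_m\text{ with }n_m\in\Z,\ |n_m|\le M,\text{ are pairwise distinct.}
\end{equation}
Finally, choose $L=2^k$ greater than all the $\sigma_m$ and so large that
\begin{equation}\label{L}
\frac ML\le\frac\eps2,\qquad\frac J{\delta L}\int_\T\Big|\sum_{b=0}^{L-1}e(bx)\Big|^2W(x)\,dx\le\eta^2.
\end{equation}
This is possible by Fej\'er's theorem, since $W$ is continuous and $W(0)=0$.
\smallskip

{\it Step 2. The weight and the functions.}
Our variables are $z=(\theta,x,y)\in\T^J\times\T\times\T^{k+1}$. Let $B=\{0,\dots,L-1\}$. We denote the binary digits of $a\in B$ by $a_1,\dots,a_k$, and digitwise addition modulo $2$ by $\oplus$. The torus $\T^{k+1}$ splits into $2L$ cubes
$$
C_{s,a}=\tfrac12(s,a_1,\dots,a_k)+[0,\tfrac12)^{k+1},\qquad s\in\{0,1\},\quad a\in B.
$$
We call $\bigcup_aC_{s,a}$ the {\it layer} $s$, and we say that the cubes $C_{1,\sigma_m}$, $m\in\M$, are {\it marked}. For $c\in B$, let $\tau_c$ be the translation by $\frac12(1,c_1,\dots,c_k)$. It interchanges $C_{0,a}$ and $C_{1,a\oplus c}$.

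Define
$$
w(t,\theta,x,y)=
\begin{cases}
\prod_{j=1}^J\one_{\T\setminus F}(\theta_j+ax), & y\in C_{0,a},\\[3pt]
\frac12W(mx)+\frac12\one_Z(\alpha(t)+m\theta), & y\in C_{1,\sigma_m},\\[3pt]
1, & \text{otherwise.}
\end{cases}
$$
Then $\iint(1-w)\le J\delta/2+M/L<\eps$. The boundary of $Z$ has measure zero, because it lies in a level set of a nonconstant real analytic function. This proves (a).

Let $\mathcal H$ be the space of all functions
\begin{equation}\label{f}
f=\sum_{b\in B}f_b,\qquad
f_b=\sum_{j=1}^J\sum_{m\in\M}e\big(\alpha_j(t)+m(\theta_j+bx)\big)\,g_{b,j,m}(y),
\end{equation}
where $g_{b,j,m}\in L^2(\T^{k+1})$ and
\begin{equation}\label{inv}
g_{b,j,m}\circ\tau_{b\oplus\sigma_m}=g_{b,j,m}.
\end{equation}
In particular, the values of $g_{b,j,m}$ on $C_{0,b}$ are repeated on the marked cube $C_{1,\sigma_m}$, which does not depend on $b$.

Write $\|\cdot\|_0$ for the unweighted norm of $L^2(\nu\times dz)$. Let $Q=Q_0+Q_1$, where $Q_s$ is the integral over the layer $s$, and put $P_nf=\sum_{b<n}f_b$. For fixed $t$ and $y$, the terms in \eqref{f} are orthogonal as functions of $(\theta,x)$.
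\smallskip

{\it Step 3. Partial sums on the layer $1$.}
We claim that for all $f\in\mathcal H$, all $n$ and all $b$,
\begin{equation}\label{one}
Q_1(P_nf)\le K_1^2\,Q_1(f),\qquad\|f_b\|_0^2\le8\,Q_1(f).
\end{equation}
Fix $t$, and fix $y$ in the layer $1$. If $y$ is not in a marked cube, then
$$
\iint|f|^2w\,d\theta\,dx=\sum_{b,j,m}|g_{b,j,m}(y)|^2.
$$
Now let $y\in C_{1,\sigma_{m'}}$. Integration in $\theta$ gives
\begin{equation}\label{Wpart}
\iint|f|^2W(m'x)\,d\theta\,dx=\sum_{j,m}\int_\T\Big|\sum_bg_{b,j,m}(y)e(mbx)\Big|^2W(m'x)\,dx.
\end{equation}

The function $\chi=\one_Z(\alpha(t)+m'\theta)$ does not change when the same number is added to all the $\theta_j$. Hence terms of \eqref{f} with different $m$ are orthogonal with respect to $\chi$. Terms with the same $m$ and different $b$ are orthogonal too, since $\chi$ does not depend on $x$. Thus
\begin{equation}\label{Zpart}
\iint|f|^2\chi\,d\theta\,dx=\sum_{b,m}\int_{\T^J}\Big|\sum_jg_{b,j,m}(y)\,e(\alpha_j(t)+m\theta_j)\Big|^2\chi\,d\theta.
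\end{equation}

When $f$ is replaced by $P_nf$, the quantity \eqref{Zpart} does not increase. By Lemma \ref{bab}, the quantity \eqref{Wpart} is multiplied by at most $K_1^2$. This proves the first inequality in \eqref{one}.

The second estimate of Lemma \ref{bab} shows that
$$
\sum_{j,m}|g_{b,j,m}(y)|^2\le4\iint|f|^2w\,d\theta\,dx
$$
for each $b$ and each $y$ in the layer $1$. By \eqref{inv}, this layer carries exactly half of $\|f_b\|_0^2$. The second inequality in \eqref{one} follows.
\smallskip

{\it Step 4. Partial sums on the layer $0$.}
On the cube $C_{0,a}$, call the term of \eqref{f} with indices $(b,j,m)$ {\it special} if the cube $C_{1,a\oplus b\oplus\sigma_m}$ is marked. On the layer $0$ write $f=f'+f''$, where $f'$ is the sum of the special terms. Extend $f'$ and $f''$ by zero to the layer $1$. By \eqref{inv}, the terms of $f''$ are repeated on unmarked cubes of the layer $1$, where $w=1$. By orthogonality,
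\begin{equation}\label{far}
\|(P_nf)''\|_0^2\le\|f''\|_0^2\le Q_1(f).
\end{equation}

On $C_{0,a}$, take $\theta_j+ax$ as new variables in place of $\theta_j$. This change preserves measure. It makes $w$ independent of $x$, and the term $(b,j,m)$ then depends on $x$ only through the factor $e(m(b-a)x)$.

For a special term, either $b=a$, or $b=a\oplus\sigma_m\oplus\sigma_{m'}$ with $m'\ne m$. In the first case $m(b-a)=0$. In the second case
$$
m(b-a)=\pm m\sigma_m\pm m\sigma_{m'}.
$$
By \eqref{uniq}, the integer $m(b-a)$ tells us which case occurs. In the second case it also determines the unordered pair $\{m,m'\}$. Hence it determines $b$.

Thus special terms with different $b$ are orthogonal with respect to $w$, and so $Q_0((P_nf)')\le Q_0(f')$. Combining this with \eqref{far}, we get
$$
Q_0(P_nf)^{1/2}\le Q_0(f')^{1/2}+Q_1(f)^{1/2}\le Q_0(f)^{1/2}+2Q_1(f)^{1/2}.
$$
Together with \eqref{one}, this gives
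\begin{equation}\label{blocks}
Q(P_nf)\le(5+K_1^2)\,Q(f),\qquad f\in\mathcal H.
\end{equation}

{\it Step 5. Almost orthogonality.}
We prove (c) for every $f\in\mathcal H$. Put $v_j=\int e(\alpha_j)\bar v\,d\nu$. Then
$$
\sum_jv_j=\int r\bar v\,d\nu=0,\qquad\sum_j|v_j|^2\le J\|v\|_{L^2(\nu)}^2.
$$

On the layer $1$, the weight is invariant under adding the same number to all the $\theta_j$. Since $0\notin\M$, this layer contributes nothing to $\iint f\bar vw$. On $C_{0,a}$ we use the change of variables from Step 4. Integration in $x$ then removes all terms with $b\ne a$. Therefore
$$
\iint f\bar vw\,d\nu\,dz=(1-\delta)^{J-1}\sum_{b,m}\omega_m\int_{C_{0,b}}\sum_jv_j\,g_{b,j,m}(y)\,dy,
\qquad\omega_m=\int_{\T\setminus F}e(ms)\,ds.
$$
Parseval's identity for $\one_F$ gives $\sum_{m\ne0}|\omega_m|^2\le\delta$.

Let $G_{b,m}=(g_{b,j,m})_{j=1}^J$. Since $\sum_jv_j=0$, we may replace $G_{b,m}$ by $\Pi G_{b,m}$ in the last formula. The Cauchy--Schwarz inequality and \eqref{inv} yield
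$$
\Big|\iint f\bar vw\,d\nu\,dz\Big|^2\le J\delta\,\|v\|_{L^2(\nu)}^2\sum_{b,m}\int_{C_{1,\sigma_m}}|\Pi G_{b,m}(y)|^2dy.
$$
In \eqref{Zpart}, the summand with $m=m'$ equals $H(G_{b,m}(y))$, because $\alpha(t)+m\theta$ is uniformly distributed on $\T^J$. By \eqref{H}, the last sum is therefore at most $2Q_1(f)/\gamma$. Since $2J\delta/\gamma=\eps^2$, we obtain (c).
\smallskip

{\it Step 6. Approximation.}
Let $f^*\in\mathcal H$ correspond to the functions
$$
g_{b,j,m}=\widehat p(m)\,\one_{C_{0,b}\cup C_{1,\sigma_m}},
$$
which satisfy \eqref{inv}. On $C_{0,b}$ we have $f^*=\sum_je(\alpha_j(t))\,p(\theta_j+bx)$. By \eqref{p}, this gives $Q_0(r-f^*)\le\eta^2$.

On the layer $1$, the function $f^*$ vanishes outside the marked cubes. On $C_{1,\sigma_m}$ it equals
$$
\widehat p(m)\Big(\sum_je(\alpha_j(t)+m\theta_j)\Big)\Big(\sum_be(mbx)\Big).
$$
Each cube has measure $1/(2L)$. Using \eqref{H}, \eqref{p}, \eqref{L} and the choice of $\kappa$, we find that
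$$
Q_1(f^*)\le\frac1\delta\bigg(\frac J{4L}\int_\T\Big|\sum_be(bx)\Big|^2W(x)\,dx+\frac{\kappa^2\gamma}4\bigg)
\le\frac{\eta^2}4+\frac{J\kappa^2}{2\eps^2}\le\eta^2.
$$
Also $Q_1(r)\le\frac12\|r\|_{L^2(\nu)}^2$. Consequently,
\begin{equation}\label{gain}
Q(r-f^*)\le\eta^2+\big(2^{-1/2}\|r\|_{L^2(\nu)}+\eta\big)^2<\tfrac23\|r\|^2_{L^2(\nu)}.
\end{equation}

{\it Step 7. Passing to finitely many characters.}
Condition \eqref{inv} says precisely that the Fourier series of $g_{b,j,m}$ contains only characters $e(l\cdot y)$ which are invariant under $\tau_{b\oplus\sigma_m}$. Take as $h_i$ all the characters
$$
e\big(\mu_j\cdot t+m(\theta_j+bx)+l\cdot y\big)
$$
with such $l$ and with $|l|\le l_0$. List them in order of increasing $b$, and arbitrarily for each fixed $b$. Their frequencies in $z$ are distinct and nonzero, and $Y\subset\mathcal H$. If $l_0$ is large, then (d) follows from \eqref{gain}.

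The second inequality in \eqref{one} shows that $Q$ is positive definite on $Y$. Any partial sum of $f\in Y$ has the form $P_nf+\tilde f$, where $\tilde f$ consists of some of the terms of $f_n$. The characters are orthonormal in the unweighted space, so
$$
Q(\tilde f)\le\|\tilde f\|_0^2\le\|f_n\|_0^2\le8Q(f).
$$
By \eqref{blocks}, condition (b) holds with $K_0=(5+K_1^2)^{1/2}+3$. \qed
\bigskip

\section{Removing the weight}

We now return to $\T^d$ and replace the weight by a set. The first lemma is a standard consequence of Wiener's averaging argument.

\begin{lemma}\label{wiener}
Let $\nu$ be a nonatomic probability measure on $\T^d$, and let $D\ge1$. There is a sequence of integer $D\times d$ matrices $A_n$ such that $|A_n^{\mathsf T}u|\to\infty$ for every $u\in\Z^D\setminus\{0\}$, and
$$
\int\Phi(t,A_nt)\,d\nu(t)\to\iint\Phi(t,z)\,d\nu(t)\,dz
$$
for every bounded Borel function $\Phi$ on $\T^d\times\T^D$ which is continuous $(\nu\times dz)$-almost everywhere.
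\end{lemma}

\begin{proof}
Let the rows $N_1,\dots,N_D$ of a matrix $A$ be independent and uniformly distributed in $\{1,\dots,n\}^d$. Fix $\mu\in\Z^d$ and $u\in\Z^D$ with $u_i\ne0$ for some $i$. Then
$$
\mathbb E\Big|\int e_{\mu+A^{\mathsf T}u}\,d\nu\Big|^2\le\iint\big|\mathbb E\,e(u_iN_i\cdot(t-t'))\big|\,d\nu(t)\,d\nu(t').
$$
As $n\to\infty$, the right-hand side tends to $(\nu\times\nu)\{(t,t'):u_i(t-t')=0\}$. This limit is zero, since $\nu$ has no atoms and the equation $u_it=0$ has finitely many solutions in $\T^d$. Also, for each $R$, the probability that $|A^{\mathsf T}u|\le R$ tends to zero.

A diagonal choice gives matrices $A_n$ which satisfy the first assertion, and the second one for all characters $\Phi$. Hence the images of $\nu$ under $t\mapsto(t,A_nt)$ converge weakly to $\nu\times dz$. This implies the second assertion for all the stated $\Phi$.
\end{proof}

Below, $\|\cdot\|_E$ and $\langle\cdot,\cdot\rangle_E$ denote the norm and the inner product of $L^2(E,\nu)$.

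\begin{lemma}\label{step}
Let $\nu$ be a finite nonatomic measure on $\T^d$, and let $X$ be a finite-dimensional space of trigonometric polynomials. Let $r$ be a trigonometric polynomial which is nonzero and orthogonal to $X$ in $L^2(\nu)$. Let $\eps>0$, and let $\{\rho_q\}$ be a sequence of positive numbers. Then there exist a compact set $E$ with $\nu(\T^d\setminus E)<\eps$ and frequencies $\lambda_1,\dots,\lambda_q\in\Z^d$ with
$$
|\lambda_i|>\rho_q,\qquad|\lambda_i-\lambda_j|>\rho_q\quad(i\ne j),
$$
such that the span $Y$ of $e_{\lambda_1},\dots,e_{\lambda_q}$ has the following properties.
\begin{itemize}
\item[(i)] These exponentials form a basis of $Y$ in $L^2(E,\nu)$, with basis constant at most $2K_0$.
\item[(ii)] $|\langle f,v\rangle_E|\le\eps\|f\|_E\|v\|_{L^2(\nu)}$ for all $f\in Y$ and $v\in X$.
\item[(iii)] $\|r-f\|_E^2\le\frac23\|r\|^2_{L^2(\nu)}$ for some $f\in Y$.
\end{itemize}
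\end{lemma}

\begin{proof}
Properties (i)--(iii) do not change when $\nu$ is multiplied by a constant. So we may assume that $\nu$ is a probability measure and that $\eps<1$. Apply Proposition \ref{block} with $\eps/2$. This fixes $D$, $w$, $q$ and the characters $h_i$.

Introduce one more variable $s\in\T$, identified with $[0,1)$, and put
$$
G=\{(t,z,s):0<s<w(t,z)\}.
$$
By (a), the function $\one_G$ is continuous almost everywhere. Apply Lemma \ref{wiener} with $D+1$ in place of $D$, and let $A_n'$ consist of the first $D$ rows of $A_n$. Choose compact subsets $E_n$ of $\{t:(t,A_nt)\in G\}$ which omit at most $1/n$ of the measure of these sets. Then, for every continuous $\Phi$,
\begin{equation}\label{lim}
\int_{E_n}\Phi(t,A_n't)\,d\nu(t)\to\iint\Phi\,w\,d\nu\,dz.
\end{equation}
Taking $\Phi=1$, we see that $\nu(\T^d\setminus E_n)<\eps$ for large $n$.

The substitution $z=A_n't$ turns $h_i$ into $e_{\lambda_i}$, where $\lambda_i=\mu_i'+(A_n')^{\mathsf T}u_i$. Since the $u_i$ are distinct and nonzero, all the numbers $|\lambda_i|$ and $|\lambda_i-\lambda_j|$, $i\ne j$, tend to infinity.

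Fix polynomials forming an orthonormal basis of $X$ in $L^2(\nu)$. By \eqref{lim}, the inner products in $L^2(E_n,\nu)$ among these polynomials, $r$ and the $e_{\lambda_i}$ converge to the corresponding weighted inner products of the model. There are finitely many of them, and the limiting Gram matrix of the $h_i$ is positive definite. Hence (b), (c) and (d) imply (i), (ii) and (iii) for $E=E_n$ with $n$ large.
\end{proof}
\bigskip

\section{Proof of Theorem \ref{meas}}

We may assume that $\{R_n\}$ is nondecreasing. Let $\{\varphi_k\}_{k\ge1}$ be a list of the characters of $\T^d$ in which each character occurs infinitely often. We construct compact sets $\T^d=S_0\supset S_1\supset\cdots$ and finite blocks of frequencies. Let $Y_k$ be the span of the exponentials of the $k$-th block. Put $X_0=\{0\}$ and $X_k=Y_1+\dots+Y_k$, and let $n_k$ be the total number of frequencies in the first $k$ blocks.

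Suppose that $S_{k-1}$ and $X_{k-1}$ are given, with $\nu(S_{k-1})>0$. Let $r_k$ be the difference between $\varphi_k$ and an element of $X_{k-1}$ nearest to it in $L^2(S_{k-1},\nu)$. If this difference vanishes in that space, take as $r_k$ any polynomial which is nonzero there and orthogonal to $X_{k-1}$. Such a polynomial exists because the space is infinite-dimensional.

Apply Lemma \ref{step} to the restriction of $\nu$ to $S_{k-1}$, with $X=X_{k-1}$, $r=r_k$, a number $\eps_k$ specified below, and
$$
\rho_q=R_{n_{k-1}+q}+\max_{m\le n_{k-1}}|\lambda_m|
$$
(the maximum is $0$ when $k=1$). Append the resulting frequencies to our sequence, keeping their order, and put $S_k=S_{k-1}\cap E$. Then \eqref{gaps} holds. By (iii),
\begin{equation}\label{contr}
\dist_{S_k}(\varphi_k,X_k)^2\le\tfrac23\dist_{S_{k-1}}(\varphi_k,X_{k-1})^2,
\end{equation}
where $\dist_E$ is the distance in $L^2(E,\nu)$. If the difference above vanished, both sides are zero.

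We take $\eps_1=\min(\eps/2,1/16)$. Once the step $k$ is complete, we choose $\eps_{k+1}\le\eps_k/4$ so small that
\begin{equation}\label{ac}
\|f\|_A^2\le4^{-k-1}\|f\|_{S_k}^2\quad\text{whenever }f\in X_k,\ A\subset S_k,\ \nu(A)\le2\eps_{k+1}.
\end{equation}
This is possible because $X_k$ is finite-dimensional. Since $\sum_k\eps_k<\eps<\nu(\T^d)$, the construction never stops.

The set $S=\bigcap_kS_k$ is compact, $\nu(\T^d\setminus S)<\eps$, and $\nu(S_k\setminus S)\le2\eps_{k+1}$. By \eqref{ac},
\begin{equation}\label{eqv}
\|f\|_{S_k}^2\le2\|f\|_S^2,\qquad f\in X_k,\quad k\ge1.
\end{equation}

Let us prove completeness. For a fixed character $\varphi$, the numbers $\dist_{S_k}(\varphi,X_k)$ do not increase with $k$. By \eqref{contr}, they drop by a fixed factor infinitely often. So they tend to zero, and therefore $\dist_S(\varphi,X_k)\to0$. The characters are complete in $L^2(S,\nu)$, and hence so is $\{e_{\lambda_n}\}$.

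Now we estimate the partial sums. Let $k\ge2$, $f\in Y_k$ and $v\in X_{k-1}$. Using (ii), \eqref{ac}, \eqref{eqv} and the inequality $\eps_k\le4^{-k-1}$, we obtain
$$
|\langle f,v\rangle_S|\le\eps_k\|f\|_{S_k}\|v\|_{S_{k-1}}+4^{-k-1}\|f\|_{S_k}\|v\|_{S_k}\le4^{-k}\|f\|_S\|v\|_S.
$$
Since $(j-1)4^{-j}+\sum_{k>j}4^{-k}\le\frac12$ for all $j\ge1$, every finite family $f_j\in Y_j$ satisfies
\begin{equation}\label{riesz}
\frac12\sum_j\|f_j\|_S^2\le\Big\|\sum_jf_j\Big\|_S^2\le\frac32\sum_j\|f_j\|_S^2.
\end{equation}

A partial sum of $f=\sum_jf_j$ with respect to $\{e_{\lambda_n}\}$ has the form $g=\sum_{j<k}f_j+\tilde f_k$, where $\tilde f_k$ is a partial sum of $f_k$. By (i) and \eqref{eqv},
$$
\|\tilde f_k\|_S^2\le4K_0^2\|f_k\|_{S_k}^2\le8K_0^2\|f_k\|_S^2.
$$
Applying \eqref{riesz} twice, we get
$$
\|g\|_S^2\le12K_0^2\sum_j\|f_j\|_S^2\le24K_0^2\|f\|_S^2.
$$
Thus $\{e_{\lambda_n}\}$ is a Schauder basis in $L^2(S,\nu)$ with basis constant at most $K=5K_0$. \qed
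\bigskip

\section{Proof of Proposition \ref{int}}

All the exponentials have the same norm in $L^2(S)$. Hence the coefficient functionals $c_n$ of the basis have norms bounded by some constant $A$. It follows that $\|e_\lambda-e_{\lambda'}\|\ge1/A$ for distinct $\lambda,\lambda'\in\Lambda$. As $S$ is bounded, $\Lambda$ is separated. Moreover, the identity $\|f\|^2=\sum_nc_n(f)\langle e_{\lambda_n},f\rangle$ gives
\begin{equation}\label{l1}
\|f\|\le A\sum_{\lambda\in\Lambda}|\widehat f(\lambda)|,\qquad f\in L^2(S).
\end{equation}

Take disjoint closed cubes $I_1,\dots,I_q\subset\Int S$ with sides parallel to the axes and of a common length $h$. Choose smooth functions $\chi_i$ with disjoint compact supports in $\Int S$ such that $\chi_i=1$ on $I_i$. Let $I$ be a translate of $[0,R]^d$, and let $I'$ be the concentric cube of side $R-2\sqrt R$. Consider the functions
$$
f=\sum_{i=1}^q\chi_i\sum_{\xi\in h^{-1}\Z^d\cap I'}a_{i,\xi}\,e_\xi.
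$$
Orthogonality on each $I_i$ gives $\|f\|^2\ge h^d\sum|a_{i,\xi}|^2$. The number of coefficients is $(qh^d+o(1))R^d$, uniformly in the position of $I$.

Suppose that $\#(\Lambda\cap I)$ is less than this number. Then we can choose $f$ with $\sum|a_{i,\xi}|^2=1$ and $\widehat f=0$ on $\Lambda\cap I$. The functions $\widehat{\chi_i}$ decay rapidly and $\Lambda$ is separated, so
$$
\sum_{\lambda\in\Lambda}|\widehat f(\lambda)|\le\sum_{i,\xi}\ \sum_{\lambda\in\Lambda,\ |\lambda-\xi|\ge\sqrt R}|\widehat{\chi_i}(\lambda-\xi)|=O(R^{-1}).
$$
For large $R$ this contradicts \eqref{l1}. Hence $D^-(\Lambda)\ge qh^d$, and $qh^d$ can be taken arbitrarily close to $|\Int S|$. \qed
\bigskip

\section{Open questions}

Within each block, our frequencies are ordered by the index $b$ and not by their size. The proof depends on this choice, and it says nothing about the usual partial sums of a Fourier series.
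\medskip
\\
{\bf Question 1.} {\it Let $S\subset\R$ be bounded, and let $\{e_{\lambda_n}\}$ be a Schauder basis in $L^2(S)$ with $|\lambda_1|\le|\lambda_2|\le\cdots$. Must the frequencies have lower density at least $|S|$?}
\medskip

In the weighted setting of \cite{flt}, the basis constant can be made arbitrarily close to $1$. Our argument does not give this, since the deletion takes away about half of the squared norm of some functions in each block.
\medskip
\\
{\bf Question 2.} {\it Does Theorem \ref{leb} hold with $K$ arbitrarily close to $1$? Or does a small basis constant force a positive lower density?}
\medskip

Finally, Hilbert space geometry is used both in Proposition \ref{block} and when the blocks are put together.
\medskip
\\
{\bf Question 3.} {\it Does Theorem \ref{leb} remain true in $L^p(S)$ for $1<p<\infty$, $p\ne2$?}
\bigskip

\begin{thebibliography}{99}

\bibitem{bab} K.\,I. Babenko, On conjugate functions, {\it Dokl. Akad. Nauk SSSR} {\bf 62} (1948), 157--160.

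\bibitem{bb} A. Baranov, T. Batenev, Representing systems of reproducing kernels in spaces of analytic functions, {\it Results Math.} {\bf 78} (2023).

\bibitem{dh} B. Deng, C. Heil, Density of Gabor Schauder bases, {\it Proc. SPIE} {\bf 4119} (2000), 153--164.

\bibitem{flt} D. Freeman, L. Liehr, M.\,A. Taylor, Structured coordinate systems in $L^p(\R)$, arXiv:2610.18709.

\bibitem{fpt} D. Freeman, A.\,M. Powell, M.\,A. Taylor, A Schauder basis for $L_2$ consisting of non-negative functions, arXiv:2003.09576.

\bibitem{hk} C. Heil, G. Kutyniok, Density of frames and Schauder bases of windowed exponentials, {\it Houston J. Math.} {\bf 34} (2008), 565--600.

\bibitem{hmw} R. Hunt, B. Muckenhoupt, R. Wheeden, Weighted norm inequalities for the conjugate function and Hilbert transform, {\it Trans. Amer. Math. Soc.} {\bf 176} (1973), 227--251.

\bibitem{ko} G. Kozma, A. Olevskii, Menshov representation spectra, {\it J. Anal. Math.} {\bf 84} (2001), 361--393.

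\bibitem{l64} H.\,J. Landau, A sparse regular sequence of exponentials closed on large sets, {\it Bull. Amer. Math. Soc.} {\bf 70} (1964), 566--569.

\bibitem{l67} H.\,J. Landau, Necessary density conditions for sampling and interpolation of certain entire functions, {\it Acta Math.} {\bf 117} (1967), 37--52.

\bibitem{lt} N. Lev, A. Tselishchev, Schauder frames of discrete translates in $L^2(\R)$, arXiv:2312.11039.

\bibitem{nit} S. Nitzan, On uniformly minimal and `uniformly complete' exponential systems, arXiv:2412.08791.

\bibitem{no07} S. Nitzan-Hahamov, A. Olevskii, Sparse exponential systems: completeness with estimates, {\it Israel J. Math.} {\bf 158} (2007), 205--215.

\bibitem{no12} S. Nitzan, A. Olevskii, Revisiting Landau's density theorems for Paley--Wiener spaces, {\it C. R. Math. Acad. Sci. Paris} {\bf 350} (2012), 509--512.

\bibitem{ou} A. Olevskii, A. Ulanovskii, Approximation of discrete functions and size of spectrum, {\it Algebra i Analiz} {\bf 21} (2009), 6, 227--240.

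\bibitem{sem} A.\,V. Semenov, Schauder exponential basis which is not Riesz, arXiv:2611.10799.

\end{thebibliography}
\end{document}
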